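\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\DeclareMathOperator{\osc}{osc}

\title[A short proof of the Guan--Lu estimate]
{A short proof of the Guan--Lu curvature estimate for immersed hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the curvature estimate of Guan and Lu for closed
hypersurfaces with nonnegative extrinsic scalar curvature in warped product
spaces. One component of the contracted Gauss equation yields a linear
differential inequality for the reciprocal of the largest principal curvature,
and the estimate follows from the maximum principle. The proof applies in every
ambient manifold that carries a strictly convex function.
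\end{abstract}

\maketitle

\section{Introduction}

This paper is about bounding the second fundamental form of a closed
hypersurface in terms of its induced metric and the geometry of the ambient
space. The first such bound is due to Weyl \cite{W}, for surfaces of positive
Gauss curvature in $\mathbb R^3$. It is a step in Nirenberg's solution \cite{N}
of the Weyl embedding problem; see \cite{Pb} for Pogorelov's work on this
problem, including curved ambient spaces. Guan--Li \cite{GL} and Hong--Zuily
\cite{HZ} allowed the Gauss curvature to vanish. The degenerate estimate was
carried over to convex hypersurfaces of $\mathbb R^{n+1}$ by Li--Weinstein
\cite{LW}, and to surfaces in $\mathbb H^3$ by Chang--Xiao \cite{CX} and
Lin--Wang \cite{WL}. Guan and Lu \cite{GLu} then proved it in all dimensions,
with no convexity assumption, in warped product spaces
\begin{equation}\label{warp}
\bar g=dr^2+\phi^2(r)\,d\sigma^2_{\mathbb S^n}.
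\end{equation}
Our purpose is to give a much shorter proof of their theorem.

\medskip

We begin with notation. Throughout, $X:(M^n,g)\to(N^{n+1},\bar g)$ is a $C^4$
isometric immersion, $M$ is compact without boundary, $n\ge2$, and both metrics
are $C^4$. With respect to a local unit normal $\nu$, let $h$ be the second
fundamental form and $\kappa_1,\dots,\kappa_n$ the principal curvatures. The
{\bf extrinsic scalar curvature} is
\[
\sigma_2=\sum_{i<j}\kappa_i\kappa_j .
\]
We write $\|g\|_{C^4}$ for the norm on $M$, and $\|\bar g\|_{C^4}$ for the norm
on any open set containing $X(M)$. These norms are taken in fixed atlases (for
\eqref{warp}, the coordinate $r$ and an atlas of $\mathbb S^n$), and as usual
they include a bound for the inverse metric. Finally,
$\osc\Phi=\max_M\Phi-\min_M\Phi$.

\begin{theorem}[{\cite[Theorem 1]{GLu}}]\label{thm1}
Let $\bar g$ be of the form \eqref{warp}, and put
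$\Phi(r)=\int_0^r\phi(t)\,dt$. If $\sigma_2\ge0$ and $\phi'>0$ on $M$, then
\begin{equation}\label{est}
\max_{x\in M,\ 1\le i\le n}|\kappa_i(x)|\le C,
\end{equation}
where $C$ depends only on $n$, $\|g\|_{C^4}$, $\|\bar g\|_{C^4}$,
$\sup_M\Phi$ and $\inf_M\phi'$.
\end{theorem}

The proof in \cite{GLu} differentiates the scalar curvature equation
$\sigma_2=f(x,\nu)$ and applies the maximum principle to the mean curvature.
Most of the work goes into the third order terms. They are controlled by a
degenerate form of G\aa rding's inequality for $\sigma_2$, an estimate for
$\Delta f$, the decay of the small principal curvatures, and a series of
absorptions based on further components of the Gauss equation. There are other
approaches to estimates of this kind, but they either concern surfaces
\cite{La,Lu,Li,LS} or require strictly positive scalar curvature \cite{GQ}.

We do not differentiate $\sigma_2$ at all. Let $e_1$ be the direction of the
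largest principal curvature, and let $w=1/h_{11}$. The Gauss equation for
$Ric(e_1,e_1)$ can be solved for $h_{22}+\dots+h_{nn}$. When the result is
differentiated twice along $e_1$, the terms quadratic in $\nabla h$ are exactly
those needed to form second derivatives of $w$. What remains is
\begin{equation}\label{intro}
(\kappa_2+\dots+\kappa_n)\,w_{11}+\kappa_1(w_{22}+\dots+w_{nn})=O(1),
\end{equation}
at points where $\kappa_1\ge1$ and $|\nabla w|\le1$. So there are no third order
terms left to estimate. The hypothesis $\sigma_2\ge0$ is used once, to show that
the first coefficient in \eqref{intro} is nonnegative.

Several ingredients are borrowed. The weight $e^{\alpha\Phi}$ in our test
function comes from \cite{GL,LW,GLu}, and maximizing a normal curvature over
points and directions is a standard device of Pogorelov. Individual components
of the Gauss equation are used in \cite{GLu} to bound error terms, and the
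contracted Gauss equation is used algebraically in \cite{LW}. The model for
\eqref{intro} is Massey's lemma \cite{Ma} that the reciprocal of the mean
curvature is affine along the rulings of a flat surface in $\mathbb R^3$.
Equations for that reciprocal on elliptic surfaces appear in Labourie \cite{La}
and Li \cite{Li}.

\medskip

The same proof gives the estimate for general ambient spaces in
\cite[Theorem 2]{GLu}, whose hypothesis is the case of constant $u$ below.

\begin{theorem}\label{thm2}
Let $(N,\bar g)$ be any Riemannian manifold, and suppose $\sigma_2\ge0$ on $M$.
Suppose there are $\Phi\in C^2(M)$ and constants $m,b>0$ such that at each point
of $M$,
\begin{equation}\label{cond}
\nabla^2\Phi\ge m\,g-u\,h\quad\text{for some number $u$ with } |u|\le b.
\end{equation}
Then \eqref{est} holds with $C$ depending only on $n$, $\|g\|_{C^4}$,
$\|\bar g\|_{C^4}$, $\osc\Phi$, $m$ and $b$.
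\end{theorem}

Condition \eqref{cond} is unaffected by reversing $\nu$, so no orientability is
needed.

\medskip

Section 2 establishes \eqref{intro}. Section 3 contains the maximum principle
argument and the proofs of both theorems.

\section{Preliminary estimates}

Let $R_{ijkl}$ and $\bar R_{ijkl}$ be the curvature tensors of $M$ and $N$, with
$R_{ijij}$ the sectional curvature. Our sign convention is
$\bar\nabla_YZ=\nabla_YZ-h(Y,Z)\nu$. In an orthonormal frame we write
$h_{ijk}=\nabla_kh_{ij}$ and $h_{ijkl}=\nabla_l\nabla_kh_{ij}$. We need only the
equations of Gauss and Codazzi and the Ricci identity:
\begin{align}
h_{ii}h_{jj}-h_{ij}^2&=R_{ijij}-\bar R_{ijij},\label{Gauss}\\
h_{ijk}-h_{ikj}&=\bar R_{\nu ijk},\label{Codazzi}\\
|h_{ijkl}-h_{ijlk}|&\le C|h|.\label{Ricci}
\end{align}
In this section $C$ and the constants implicit in $O(\cdot)$ depend only on $n$,
$\|g\|_{C^4}$ and $\|\bar g\|_{C^4}$. The norms enter only through bounds on the
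two curvature tensors and their first two covariant derivatives. The index $a$
always runs from $2$ to $n$.

Fix $x_0\in M$ at which $\lambda=\max_i|\kappa_i|\ge1$. Choose $\nu$ and an
orthonormal basis $e_1,\dots,e_n$ of principal directions at $x_0$ so that
$\kappa_1=\lambda$. Extend the basis by parallel transport along the geodesics of
$M$ issuing from $x_0$. The geodesic $\gamma_i(t)=\exp_{x_0}(te_i)$ then has
velocity $e_i$, and differentiating the components of a tensor along $\gamma_i$
gives the components of its covariant derivatives in the direction $e_i$. Put
\[
s=\sum_a\kappa_a(x_0),\qquad w=\frac1{h(e_1,e_1)}.
\]
The function $w$ is $C^2$ near $x_0$, whatever the multiplicity of $\kappa_1$. At
$x_0$,
\begin{equation}\label{w}
w=\lambda^{-1},\qquad h_{11i}=-\lambda^2w_i,\qquad
h_{11ii}-2w\,h_{11i}^2=-\lambda^2w_{ii}.
\end{equation}

\begin{lemma}\label{lem}
There is a constant $C_0\ge1$, depending only on $n$, $\|g\|_{C^4}$ and
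$\|\bar g\|_{C^4}$, such that $|\lambda s|\le C_0$ and, if
$|\nabla w(x_0)|\le1$,
\begin{equation}\label{key}
\Big|\,s\,w_{11}+\lambda\sum_aw_{aa}\Big|\le C_0\quad\text{at }x_0.
\end{equation}
\end{lemma}

\begin{proof}
Let $q=\sum_a(R_{1a1a}-\bar R_{1a1a})$, a function near $x_0$. Summing
\eqref{Gauss} and dividing by $h_{11}$, we get
\begin{equation}\label{main}
\sum_ah_{aa}=w\Big(q+\sum_ah_{1a}^2\Big)\quad\text{near }x_0.
\end{equation}
In particular $\lambda s=q(x_0)=O(1)$. Now assume $|\nabla w(x_0)|\le1$. All the
estimates below are at $x_0$. By \eqref{Codazzi} and \eqref{w},
\begin{equation}\label{third}
h_{1j1}=h_{11j}+O(1),\qquad h_{11j}=O(\lambda^2),\qquad j=1,\dots,n.
\end{equation}

We first bound the derivatives of the curvature terms. Along $\gamma_i$,
\[
\bar\nabla_{e_i}e_j=-h_{ij}\nu,\qquad \bar\nabla_{e_i}\nu=\sum_jh_{ij}e_j .
\]
So the frame $(e_1,\dots,e_n,\nu)$ has first derivatives $O(\lambda)$ along each
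$\gamma_i$. Its second derivatives along $\gamma_1$ are
$O(\lambda^2+\sum_j|h_{1j1}|)$, which is $O(\lambda^2)$ by \eqref{third}. By the
product rule, the components of $\bar R$ in this frame also have first
derivatives $O(\lambda)$ along each $\gamma_i$ and second derivatives
$O(\lambda^2)$ along $\gamma_1$. The corresponding derivatives of $R_{1a1a}$ are
$O(1)$. Hence
\begin{equation}\label{q}
q_1=O(\lambda),\qquad q_{11}=O(\lambda^2).
\end{equation}
Moreover, differentiating \eqref{Codazzi} along $\gamma_l$ gives
$h_{ijkl}-h_{ikjl}=O(\lambda)$. Together with \eqref{Ricci}, this gives
\begin{equation}\label{comm}
h_{aa11}=h_{a1a1}+O(\lambda)=h_{a11a}+O(\lambda)=h_{11aa}+O(\lambda).
\end{equation}

Now differentiate \eqref{main} twice along $\gamma_1$. Since $h_{1a}(x_0)=0$,
\[
\sum_ah_{aa11}=q\,w_{11}+2w_1q_1+w\,q_{11}+2w\sum_ah_{1a1}^2 .
\]
The two middle terms on the right are $O(\lambda)$ by \eqref{q}, and
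$w\,h_{1a1}^2=w\,h_{11a}^2+O(\lambda)$ by \eqref{third}. Using \eqref{comm} on
the left, we obtain
\[
\sum_a\big(h_{11aa}-2w\,h_{11a}^2\big)=\lambda s\,w_{11}+O(\lambda).
\]
By \eqref{w}, the left side equals $-\lambda^2\sum_aw_{aa}$. Dividing by
$\lambda$ gives \eqref{key}.
\end{proof}

\section{Proof of theorems}

Both theorems will be deduced from the following explicit estimate.

\begin{theorem}\label{thm3}
In the setting of Theorem \ref{thm2}, assume also that $|\nabla\Phi|\le b$. Then
\begin{equation}\label{explicit}
\max_{x\in M,\ 1\le i\le n}|\kappa_i(x)|\le
A\Big(1+\frac bm\Big)\exp\Big(\frac{A\osc\Phi}{m}\Big),
\end{equation}
where $A=4C_0$ depends only on $n$, $\|g\|_{C^4}$ and $\|\bar g\|_{C^4}$.
\end{theorem}

\begin{proof}
Set $\alpha=4C_0/m$. Let $x_0$ be a maximum point of the continuous function
$e^{\alpha\Phi}\max_i|\kappa_i|$, and let $\lambda=\max_i|\kappa_i(x_0)|$. Then
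$|\kappa_i|\le\lambda e^{\alpha\osc\Phi}$ on $M$, so it is enough to show that
$\lambda\le C_0+\alpha b$. Suppose instead that
\[
\lambda>C_0+\alpha b,
\]
and take $\nu$, $e_i$, $s$ and $w$ as in Section 2.

We have $|s|\le C_0/\lambda<1$, so $2\lambda+s>0$. At $x_0$,
\[
0\le2\sigma_2=(\lambda+s)^2-\sum_i\kappa_i^2\le s(2\lambda+s).
\]
Therefore $s\ge0$.

Near $x_0$ we have $h_{11}\le\max_i|\kappa_i|$, with equality at $x_0$. Thus
$\log w-\alpha\Phi$ has a local minimum at $x_0$. At that point, by
\eqref{cond},
\[
|\nabla w|=\frac{\alpha|\nabla\Phi|}{\lambda}\le1,\qquad
w_{ii}\ge\frac\alpha\lambda\,\Phi_{ii}\ge\frac\alpha\lambda\,(m-u\kappa_i).
\]
Lemma \ref{lem} applies. Since $s\ge0$, $\alpha|u|\le\lambda$ and
$\lambda s\le C_0$, it yields
\begin{align*}
C_0\ge s\,w_{11}+\lambda\sum_aw_{aa}
&\ge\frac{\alpha s}{\lambda}(m-u\lambda)+\alpha\big((n-1)m-us\big)\\
&\ge\alpha m-2\alpha us\ \ge\ 4C_0-2\lambda s\ \ge\ 2C_0 .
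\end{align*}
This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
For the metric \eqref{warp},
$\bar\nabla^2r=(\phi'/\phi)(\bar g-dr^2)$. Hence
$\bar\nabla\Phi=\phi\,\partial_r$ and $\bar\nabla^2\Phi=\phi'\bar g$.
Restricting to $M$,
\[
\nabla^2\Phi=\phi'g-\langle\phi\,\partial_r,\nu\rangle h,\qquad
|\nabla\Phi|\le\phi .
\]
So Theorem \ref{thm3} applies with $m=\inf_M\phi'$ and $b=\sup_M\phi$. Here
$\osc\Phi\le\sup_M\Phi$ because $\Phi\ge0$, and $b$ is bounded in terms of
$\|\bar g\|_{C^0}$ because $\phi^2$ is a coefficient of $\bar g$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
We only have to remove the gradient bound from Theorem \ref{thm3}. Let $\Lambda$
be the left side of \eqref{est}, and let $\omega=\osc\Phi$. By \eqref{cond},
$\nabla^2\Phi\ge-b\Lambda g$. Taylor's formula along the geodesic leaving a point
$x$ in the direction of $\nabla\Phi(x)$ gives
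$\omega\ge t|\nabla\Phi(x)|-\frac12b\Lambda t^2$ for all $t>0$. Hence
$|\nabla\Phi|^2\le2b\Lambda\omega$ on $M$. Apply Theorem \ref{thm3} with
$b+\sqrt{2b\Lambda\omega}$ in place of $b$. With $E=Ae^{A\omega/m}$, we get
\[
\Lambda\le E\Big(1+\frac bm\Big)+\frac Em\sqrt{2b\Lambda\omega}
\le E\Big(1+\frac bm\Big)+\frac\Lambda2+\frac{E^2b\omega}{m^2},
\]
which bounds $\Lambda$.
\end{proof}

The following remarks are not used in the proofs. Theorem numbers for \cite{GLu}
refer to its arXiv version.

\begin{rem}
If $\Phi$ is defined on $N$ near $X(M)$ and $\bar\nabla^2\Phi\ge m\bar g$, then
\eqref{cond} holds with $u=\langle\bar\nabla\Phi,\nu\rangle$. Two examples are
discussed in \cite{GLu}. In an open ball $B_\rho(p)$ with sectional curvature at
most $k$ and $\rho\le\min\{inj(p),\pi/(2\sqrt k)\}$, Hessian comparison shows that
the squared distance to $p$ is strictly convex. On a complete noncompact manifold
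of positive sectional curvature, a smooth strictly convex function exists by
Greene--Wu \cite{GW}.

The second example is stated in \cite[Theorem 2(1)]{GLu} for nonnegative
curvature, but that is not sufficient. Take the flat manifold
$N=\mathbb T^{n-1}\times\mathbb R^2$ and $M=\mathbb T^{n-1}\times\gamma$, where
$\gamma$ is a closed plane curve of length one. Then $\sigma_2=0$ and $g$ does not
depend on $\gamma$, while the curvature of $\gamma$ can be arbitrarily large.
\end{rem}

\begin{rem}
For warped products, \cite[Theorem 3]{GLu} states an explicit bound like
\eqref{explicit} without the factor $1+b/m$. The ratio $\phi/\inf_M\phi'$ arises
in that proof too, and is absorbed into the exponential at the end by comparing
$\osc\Phi$ with $\phi$. Since $1+t\le e^t$, the same can be done here whenever
$\osc\Phi\ge c\sup_M\phi$, with constants depending on $c>0$. This comparison is
not uniform for hypersurfaces close to a slice $\{r=\mathrm{const}\}$, so we keep
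the factor and do not claim the bound without it. This makes no difference to
Theorems \ref{thm1} and \ref{thm2}.
\end{rem}

\end{document}
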